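\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{them}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\wh}{\widehat}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Embeddings into simple and finitely presented groups acting on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated group embeds into a finitely presented group of circle homeomorphisms if and only if it has a faithful action on the circle whose lift to the line is recursively presented. It embeds into a finitely generated simple subgroup of such a group if and only if some such lift has decidable word problem.

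The passage to the lift is necessary: the theorems of Higman and of Boone and Higman, in their usual form, are false on the circle. Moreover, no finitely presented group of circle homeomorphisms contains all the others.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{circle group} is a countable group that acts faithfully on $S^1=\R/\Z$ by orientation-preserving homeomorphisms. Equivalently, it is a countable circularly orderable group \cite{Cal}. Examples are the countable left-orderable groups, the Fuchsian groups, and Thompson's finitely presented simple group $T$.

An action of a group $G$ on $S^1$ has a \emph{lift} $\wh G$. This is the central extension of $G$ by $\Z$ that acts on the universal cover $\R$, and its class is the Euler class of the action.

\subsection{Higman's theorem on the circle}

By Higman's theorem \cite{Hig}, the finitely generated subgroups of finitely presented groups are the recursively presented ones. Bludov and Glass \cite{BG} proved that this remains true within the class of left-orderable groups, that is, on the line. On the circle, the Euler class enters the answer.

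\begin{them}\label{higman}
A finitely generated group $G$ embeds into a finitely presented circle group if and only if $G$ has a faithful action on $S^1$ whose lift is recursively presented. Moreover, the overgroup can be chosen so that this action extends to it.
\end{them}

The extended action need not be the faithful one. No computability is required of the action itself or of its circular order.

\subsection{The Boone-Higman-Thompson theorem on the circle}

Boone and Higman \cite{BH} and Thompson \cite{Tho} showed that a finitely generated group has decidable word problem exactly when it lies in a finitely generated simple subgroup of a finitely presented group. The simple group can even be taken finitely presented \cite{OAI}. Darbinyan and Steenbock \cite[Theorem 4]{DS} proved the left-orderable version of Thompson's theorem for groups with a recursively enumerable positive cone, and asked whether that assumption can be dropped. For circle groups we obtain a characterization with no assumption on the order.

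\begin{them}\label{bht}
A finitely generated group $G$ embeds into a finitely generated simple subgroup of a finitely presented circle group if and only if $G$ has a faithful action on $S^1$ whose lift has decidable word problem.
\end{them}

\begin{rem}
A countable left-orderable group $G$ acts faithfully on $S^1$ with a fixed point, and the lift is then $G\times\Z$. So Theorem \ref{bht} applies to every finitely generated left-orderable group with decidable word problem, including those of \cite{Dar20} that have no computable left-order. However, our simple group acts on the circle, so this does not answer the question of \cite{DS} as it was posed. We also do not prove that the simple group in Theorem \ref{bht} can be chosen finitely presented.
\end{rem}

\subsection{Obstructions}

One cannot replace the lift by $G$ in Theorems \ref{higman} and \ref{bht}.

\begin{them}\label{counter}
There is a finitely generated simple circle group with decidable word problem that does not embed into any finitely presented circle group.
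\end{them}

Thus the literal analogues of Higman's theorem, of the Boone-Higman theorem and of the Boone-Higman conjecture all fail for circle groups. So does the existence of a universal finitely presented group \cite{Hig}.

\begin{them}\label{universal}
No finitely presented circle group contains a copy of every finitely presented circle group.
\end{them}

\subsection{Sketch of the embedding constructions}

\begin{step}[Subgroups with small support]
Let $K$ be a subgroup of a circle group that fixes an arc pointwise. The arc leaves room for disjoint copies of the action of $K$. We realize Higman's rope trick inside a wreath product and use it to impose all the relations of $K$ with finitely many new ones.
\end{step}

\begin{step}[Localizing the relations]
Step 1 does not apply to a group that acts minimally. We therefore embed the lift into a recursively presented lattice-ordered group. Riesz refinement shows that all relations of that group follow from relations in three subgroups, each of which fixes an arc. This is an algebraic form of fragmentation, and it works for all actions at once. For that reason the given action may be non-computable.
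\end{step}

\begin{step}[Embedding into a simple group]
We let $G$ act at a vertex of a planar tree, and build a simple group of automorphisms of that tree. The planar structure may be non-computable. It is needed to obtain an action on the circle, but not to compute in the group or in its lift.
\end{step}

\subsection{Plan of the paper}

Section \ref{S:lifts} collects facts on lifts. Steps 1, 2 and 3 are carried out in Sections \ref{S:lamp}, \ref{S:fp} and \ref{S:simple}. Theorem \ref{higman} is proved in Section \ref{S:fp}, Theorem \ref{bht} in Section \ref{S:simple}, and Theorems \ref{counter} and \ref{universal} in Section \ref{S:obstructions}.

\section{Lifts and periodic actions}\label{S:lifts}

All actions on $\R$ and $S^1$ preserve the orientation. A \emph{recursive presentation} has a finite or enumerated set of generators and a recursively enumerable set of relations. We write $[g,h]=ghg^{-1}h^{-1}$. We use freely that left-orderability passes to free products and to extensions \cite{Gla}.

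Let $\mathcal H$ be the group of increasing homeomorphisms of $\R$ that commute with $x\mapsto x+1$. The lift $\wh G$ of an action $\rho$ of $G$ on $S^1$ consists of the pairs $(g,f)\in G\times \mathcal H$ such that $f$ covers $\rho(g)$. We denote its central element $(1,x\mapsto x+1)$ by $z$.

\begin{df}
Let $A$ be a group with a given central element $z$. A \emph{periodic action} of $A$ is a homomorphism $A\to\mathcal H$ that sends $z$ to $x\mapsto x+1$.
\end{df}

The next lemma is standard, cf. \cite{Cal}.

\begin{lem}\label{L:circle}
If $A$ is countable and left-orderable and has a periodic action, then $A$ is the lift of a faithful action of $A/\gen z$ on $S^1$.
\end{lem}

\begin{proof}
Fix a dense sequence in $\R$. Call an element positive if it moves to the right the first point of the sequence that it moves. On the kernel of the action use any left-order. In the resulting left-order every element lies between two powers of $z$. So $z$ has no fixed point in the dynamical realization, which is faithful, and we may conjugate $z$ to $x\mapsto x+1$.
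\end{proof}

\begin{lem}\label{L:lift}
Let a finitely generated group $G$ act on $S^1$.
\begin{enumerate}
\item If $G$ is finitely presented, so is $\wh G$.
\item The word problem of $\wh G$ is decidable if and only if that of $G$ is decidable and $\wh G$ is recursively presented.
\end{enumerate}
\end{lem}

\begin{proof}
Finite presentability passes to extensions, which gives (1). There is a constant $C$ such that a word of length $n$ in $\wh G$ moves $0$ by at most $Cn$. The word is thus trivial in $G$ if and only if it equals $z^k$ for some $|k|\le Cn$. Conversely, if a word is trivial in $G$, then enumerating the relations of $\wh G$ eventually shows which power of $z$ it is.
\end{proof}

\begin{lem}\label{L:two}
Let a countable group $G=\gen{g_i\mid i\in I}$ act faithfully on $S^1$. Let $A_1$ be free on letters $a_i$, $i\in I$, and put $M=G*A_1$ and $A_2=\gen{a_i^{-1}g_i\mid i\in I}$. Then $A_2$ is free on these generators and $M=G*A_2=\gen{A_1,A_2}$. The action of $G$ extends to $M$ so that $A_1$ fixes a point $p_1$ and $A_2$ fixes a point $p_2$. The lift of any extension is
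\[\wh M=\wh G*_{\gen z}(A_1\times\gen z),\]
and it is left-orderable.
\end{lem}

\begin{proof}
The map $a_i\mapsto a_i^{-1}g_i$ defines an automorphism of $M$ that fixes $G$. Choose $p_1,p_2$ in different $G$-orbits, and let $a_i$ act by a homeomorphism that fixes $p_1$ and sends $p_2$ to $g_ip_2$. The lift splits over the free group $A_1$, which gives the amalgam. It retracts onto the left-orderable group $\wh G$ with free kernel.
\end{proof}

We need the following criterion. For amalgams of circularly ordered groups see also \cite{CG}.

\begin{thm}[{\cite[Theorem A]{BG}}]\label{T:BG}
Let $C$ be a common subgroup of $A$ and $B$. Suppose that $A$ and $B$ carry non-empty conjugation-invariant sets of left-orders that restrict to the same set of left-orders on $C$. Then $A*_CB$ is left-orderable.
\end{thm}

\section{Lamp extensions}\label{S:lamp}

Let a countable left-orderable group $\Lambda$ act on a countable linearly ordered set $I$, preserving the order, and let $i_0\in I$. For a group $K$, form the unrestricted wreath product $K^I\rtimes\Lambda$, where $(\lambda f\lambda^{-1})(i)=f(\lambda^{-1}i)$. We identify $K$ with the functions supported at $i_0$.

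\begin{df}
A countable group $P\ge K$ is a \emph{lamp extension} of $K$ if, for some such $\Lambda$, $I$ and $i_0$, there is a homomorphism $\theta:P\to K^I\rtimes\Lambda$ that is the identity on $K$ and has left-orderable kernel.
\end{df}

\subsection{Finitely generated lamp extensions}

The following is a variant of the embeddings in \cite{NN,Dar15}.

\begin{lem}\label{L:fg}
From a recursive presentation of $K=\gen{k_0,k_1,\ldots}$ one can compute a recursive presentation of a $3$-generated lamp extension $P$ of $K$, and words that represent the $k_n$.

If the word problem of $K$ is decidable, so is that of $P$. In this case one can also decide whether an element of $P$ lies in $K$ and, if it does, express it in the $k_n$.
\end{lem}

\begin{proof}
Let $I=\Z\times\Z$ with the lexicographic order, and $i_0=(0,0)$. We call $\{c\}\times\Z$ the column $c$. Let $s(c,m)=(c+1,m)$, and let $v$ add $1$ to $m$ in column $0$ and fix the other columns. Put $\Lambda=\gen{s,v}\cong\Z\wr\Z$. Define $u\in K^I$ by $u(2^n,m)=k_n$ for $n,m\ge0$, and $u=1$ elsewhere.

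Let $P\le(K^I\rtimes\Lambda)\times\Lambda$ be generated by $\bar u=(u,v)$, $\bar v=(v,1)$ and $\bar s=(s,s)$. Then
\[[\bar s^{-2^n}\bar u\bar s^{2^n},\bar v]=(k_n,1).\]
The first projection $\theta$ has its kernel in $\Lambda$, so $P$ is a lamp extension of $K$.

Consider a word in the generators of $P$. It can lie in $K$ only if it is trivial in the quotient $\Lambda$ of the first factor, which we can check. If so, we rewrite it as $\prod_r\lambda_r\bar u^{\epsilon_r}\lambda_r^{-1}$ with $\lambda_r\in\gen{\bar s,\bar v}$. Let $e_r$ be the exponent sum of $\bar s$ in $\lambda_r$, and put $\sigma(e)=\sum_{e_r=e}\epsilon_r$. The second coordinate of the word is trivial if and only if all $\sigma(e)$ vanish. Assume that they do.

The first coordinate is a function $I\to K$. For all $c$ outside a computable finite set, each $\lambda_r^{-1}$ acts on column $c$ as $s^{-e_r}$, and $c-e$ is a power of $2$ for at most one of the values $e=e_r$. On such a column the function takes only the values $1$ and $k_n^{\sigma(e)}=1$. On each remaining column it is given by explicit words in the $k_n$, which do not depend on $m$ for $m\gg0$ and for $m\ll0$. Hence both triviality and membership in $K$ reduce to finitely many equations in $K$.
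\end{proof}

\subsection{Finitely presented lamp extensions}

\begin{lem}\label{L:fp}
From a recursive presentation of a finitely generated group $K$ one can compute a finite presentation of a lamp extension $H$ of $K$, and words that represent the generators of $K$.
\end{lem}

\begin{proof}
Write $K=F/R$ with $F$ free on $x_1,\ldots,x_r$. By Higman's theorem, which is effective, $K$ embeds into a finitely presented group $Q$. We may assume that $Q$ is a quotient of a free group $E$ of finite rank whose basis contains the $x_i$. Mihailova's fibre product $D=\{(e,e')\in E\times E\mid e=e'\text{ in }Q\}$ is finitely generated \cite[Chapter IV.4]{LS}. Let
\[\Lambda_1=\gen{E\times E,s\mid [s,d]=1,\ d\in D}.\]
This group is finitely presented. It retracts onto $E\times E$ with free kernel, so it is left-orderable. Identify $F$ with $F\times1$, so that $F\cap D=R$. By Britton's lemma, $\Lambda_0=\gen{F,sFs^{-1}}$ is the amalgam $F*_RsFs^{-1}$. Let $\pi:\Lambda_0\to K$ be the quotient map on $F$ and trivial on $sFs^{-1}$.

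As in Higman's rope trick, put
\[H_0=\gen{\Lambda_1\times K,t\mid txt^{-1}=x\pi(x),\ x\in\Lambda_0}.\]
The relations of $K$ are redundant here. Indeed, for $x\in R$ the relation $x=sxs^{-1}$ holds in $\Lambda_1$, and conjugating it by $t$ shows that the word $x$ is trivial on the generators of $K$. So $H_0$ is finitely presented. Next put
\[H=\gen{H_0,K\times K,w\mid k=(k,k),\ wkw^{-1}=(1,k),\ k\in K},\]
where $k$ lies in the copy of $K$ in $H_0$. Write $y_i=wx_iw^{-1}$, now viewing $x_i$ as a generator of that copy. The relations $[x_iy_i^{-1},y_j]=1$ imply that the elements $x_iy_i^{-1}$ satisfy $R$, because the $x_i$ and the $y_i$ do. Hence $H$ is obtained from $H_0$ by adding $w$ and these finitely many relations. We show that $H$ is a lamp extension of $K\times1$.

Fix a left-order on $\Lambda_1$, and let $\Lambda_1$ act on the first coordinate of $I=\Lambda_1\times\Q$, ordered lexicographically. Put $i_0=(1,0)$ and $I'=\Lambda_1\times\Z[\frac12]$. Both $I'$ and $I'\setminus\{i_0\}$ are dense in $I$ and have dense complement. By a back-and-forth argument, some order automorphism of $I$ maps $I'$ onto $I'\setminus\{i_0\}$. Let $\Lambda=\Lambda_1*\gen w$ act on $I$, with $w$ acting by this automorphism.

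Choose $\upsilon:\Lambda_1\to K$ with $\upsilon(x\lambda)=\pi(x)\upsilon(\lambda)$ for all $x\in\Lambda_0$ and $\lambda\in\Lambda_1$. Define $\theta:H\to K^I\rtimes\Lambda$ to be the identity on $\Lambda_1$ and $w$, and let
\begin{itemize}
\item $\theta(k,k')$ equal $k$ at $i_0$, equal $k'$ on $I'\setminus\{i_0\}$, and equal $1$ off $I'$;
\item $\theta(t)$ equal $\upsilon(\lambda)$ at $(\lambda,q)\in I'$, and equal $1$ off $I'$.
\end{itemize}
Then $\theta(k,k)$ is constant on $I'$, so it commutes with $\Lambda_1$, and $w$ conjugates it to $\theta(1,k)$. For $x\in\Lambda_0$, the function $[\theta(t),x]$ equals $\upsilon(\lambda)\upsilon(x^{-1}\lambda)^{-1}=\pi(x)$ on $I'$. Thus $\theta$ respects all the relations. Finally, $H$ is the fundamental group of a graph of groups with vertex groups $\Lambda_1\times K$ and $K\times K$, and $\theta$ is injective on both. Hence its kernel is free.
\end{proof}

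\subsection{Attaching a lamp extension}

Let $z$ be central in $A$, let $K\le A$, and let $P$ be a lamp extension of $K$. We write $A[P]$ for the quotient of $A*_KP$ by the relations $[z,p]=1$, $p\in P$.

\begin{lem}\label{L:attach}
Let $A$ be countable and left-orderable. Suppose that $A$ has a periodic action in which $K$ is supported in $J+\Z$, where $J$ is a compact interval of length less than $1$. Then $A[P]$ is left-orderable and contains $A$. For every open interval $J'\supset J$ of length less than $1$, the action extends to a periodic action of $A[P]$ in which $P$ is supported in $J'+\Z$.
\end{lem}

\begin{proof}
As $K$ fixes a point, $K\cap\gen z=1$. Hence $A[P]=A*_{K\times\gen z}(P\times\gen z)$.

Take the left-order on $A$ from the proof of Lemma \ref{L:circle}, together with all its conjugates. For $k\in K$ and $n\ge1$, the element $kz^n$ moves every point to the right, so it is positive in all these orders. Their restrictions to $K\times\gen z$ therefore compare the exponent of $z$ first. Let $\mathcal O$ be the set of their restrictions to $K$. It is invariant under conjugation by $K$.

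Given an order in $\mathcal O$, we order $P$ in three stages. First we use the image in $\Lambda$. Then we order $K^I$ lexicographically along an enumeration of $I$, with the given order in each coordinate. Last we use any left-order on $\ker\theta$. This extends the given order. For $p\in P$, the map $k\mapsto\theta(pkp^{-1})$ is an inner automorphism of $K$ followed by the inclusion of one coordinate. So every conjugate of the order on $P$ also restricts to an element of $\mathcal O$. Extend all these conjugates to $P\times\gen z$ by comparing the exponent of $z$ first. By Theorem \ref{T:BG}, $A[P]$ is left-orderable.

The lexicographic product $I\times\Q$ is order-isomorphic to $\Q$. Completing it gives an action of $\Lambda$ on a line, which we identify with $J'$. The closures $J_i$ of the sets $\{i\}\times([0,1]\cap\Q)$ are disjoint intervals that are $\Lambda$-equivariantly identified with one another. We may assume that $J_{i_0}=J$. Let $f\in K^I$ act on $J_i$ as $f(i)$ acts on $J$, and trivially outside the $J_i$. This is an action of $K^I\rtimes\Lambda$ on $J'$ by increasing bijections. Repeat it periodically, and let $P$ act through $\theta$.
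\end{proof}

\section{Embeddings into finitely presented circle groups}\label{S:fp}

\subsection{Local presentations of lattice-ordered groups}

An \emph{$\ell$-group} is a group with a lattice order that is invariant on both sides. The group $\mathcal H$ with the pointwise order is an example. We use two standard facts \cite{Gla}. Every $\ell$-group is left-orderable. If $x\wedge y=1$, then $x\vee y=xy=yx$.

The next lemma is a form of the Riesz refinement property \cite[Chapter V]{Fuc}.

\begin{lem}\label{L:riesz}
Let $L$ be an $\ell$-group with a central element $z\ge1$ such that every element lies between two powers of $z$. Let $c_1,c_2,c_3\ge1$ satisfy $z\le(c_1c_2c_3)^m$ for some $m\ge1$. Put $\Sigma_i=\{x\mid1\le x\le c_i\}$ and $\Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3$. Then the group $L$ is presented on the generating set $\Sigma$ by
\begin{enumerate}
\item the relations $xy=x'$ that hold in $L$ with $x,y,x'$ in a single $\Sigma_i$;
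\item the relations $xy=yx$ for $x,y\in\Sigma$ with $x\wedge y=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\sim$ for the congruence on positive words in $\Sigma$ generated by these relations and by deleting the letter $1$.

\emph{Claim.} Let $b_1,\ldots,b_n\in\Sigma$ and $1\le a\le b_1\cdots b_n$. Then $b_1\cdots b_n\sim x_1\cdots x_nb_1'\cdots b_n'$, where $1\le x_k,b_k'\le b_k$ and $x_1\cdots x_n=a$ in $L$.

For $n=0$ we have $a=1$. For $n>0$, put $x_1=a\wedge b_1$ and write $a=x_1a'$ and $b_1=x_1b_1'$. Then $a'\wedge b_1'=1$, so $b_1'a'=a'\vee b_1'\le b_1'b_2\cdots b_n$. Hence $a'\le b_2\cdots b_n$. By induction, $b_2\cdots b_n\sim x_2\cdots x_nb_2'\cdots b_n'$ with $x_2\cdots x_n=a'$. For $k\ge2$ we have $x_k\le a'$, so $x_k\wedge b_1'=1$, and (2) lets us move $b_1'$ past $x_k$. This proves the claim.

By the claim, every $a\ge1$ is represented by a positive word. Suppose that positive words $a_1\cdots a_l$ and $b_1\cdots b_n$ are equal in $L$. We show by induction on $l$ that they are congruent. If $l=0$, all $b_k$ equal $1$. Otherwise apply the claim to $a=a_1\in\Sigma_i$. The $x_k$ and their partial products lie in $\Sigma_i$, so $x_1\cdots x_n\sim a_1$. By induction $b_1'\cdots b_n'\sim a_2\cdots a_l$, as required.

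Let $\Pi$ be the group with the stated presentation. We have shown that the monoid $\{a\in L\mid a\ge1\}$ maps to $\Pi$, compatibly with the surjection $\Pi\to L$. In particular, $z$ is central in $\Pi$. For $x\in\Sigma$ there are $n$ and $x'\ge1$ with $xx'=z^n$. So every element of $\Pi$ has the form $z^{-n}a$ with $a\ge1$. If it is trivial in $L$, then $a=z^n$ in the monoid, and it is trivial in $\Pi$.
\end{proof}

\subsection{The embedding theorem}

A periodic action of a finitely generated group is \emph{$N$-bounded} if each generator moves each point by at most $N$.

\begin{prop}\label{P:main}
Let a recursive presentation of a finitely generated group $A$, a central element $z\in A$ and an integer $N$ be given. One can compute a finite presentation of a group $\wh\Gamma$ and a homomorphism $A\to\wh\Gamma$ such that
\begin{enumerate}
\item the image of $z$ is central;
\item every $N$-bounded periodic action of $A$ extends to $\wh\Gamma$;
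\item if $A$ has an $N$-bounded periodic action, then $\wh\Gamma$ is left-orderable.
\end{enumerate}
\end{prop}

\begin{proof}
For $i=1,2,3$, let $J_i=[\frac i3-\frac1{30},\frac{i+1}3+\frac1{30}]$. Fix $\gamma_i\in\mathcal H$ that moves the interior points of $J_i+\Z$ to the right and fixes all other points. The product $\gamma_1\gamma_2\gamma_3$ has no fixed point. So its $m$-th power moves every point to the right by at least $1$, for some $m$.

Let $L$ be the $\ell$-group generated by $A$ and letters $c_1,c_2,c_3$, subject to the relations of $A$ and
\[[z,c_i]=1,\qquad1\le c_i\le z\le(c_1c_2c_3)^m,\qquad z^{-N}\le g\le z^N,\]
where $g$ runs over the generators of $A$. The elements that commute with $z$ and lie between two powers of $z$ form an $\ell$-subgroup, so Lemma \ref{L:riesz} applies to $L$. The class of $\ell$-groups is defined by finitely many identities. Hence equality of $\ell$-group terms in $L$ is recursively enumerable, and the group $L$ is recursively presented on the set of all terms. The set $\Sigma_i$ is enumerated by the terms $(x\vee1)\wedge c_i$. So $L_i=\gen{\Sigma_i}$ is recursively presented as well.

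Let $P_i$ be the lamp extension of $L_i$ given by Lemma \ref{L:fg}, and put
\[L'=L[P_1][P_2][P_3].\]
This group is recursively presented. For $i<j$, let $K_{ij}\le L'$ be generated by the images of $P_i$ and $P_j$. It is finitely generated and recursively presented. Let $H_{ij}$ be its lamp extension given by Lemma \ref{L:fp}, and put
\[\wh\Gamma=L'[H_{12}][H_{13}][H_{23}].\]

By Lemma \ref{L:riesz}, $L'$ is generated by the $P_i$. In particular, $z$ is a word in their generators. Each relation in that lemma involves at most two of the sets $\Sigma_i$. Therefore $L'$ is presented by the relations of the three groups $K_{ij}$ and the relations stating that $z$ is central. It follows that $\wh\Gamma$ is the quotient of $H_{12}*H_{13}*H_{23}$ by finitely many relations. These identify the two copies of each generator of each $P_i$, and make $z$ commute with all generators. All steps are effective. This gives the finite presentation and (1).

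Now take an $N$-bounded periodic action of $A$. Sending $c_i$ to $\gamma_i$ extends it to a homomorphism of $\ell$-groups $L\to\mathcal H$. An element between $1$ and $\gamma_i$ is supported in $J_i+\Z$, and hence so is $L_i$. The group $L$ is left-orderable. By three applications of Lemma \ref{L:attach}, $L'$ is left-orderable, and the action extends to $L'$ with $P_i$ supported in the $\frac1{30}$-neighbourhood of $J_i+\Z$. Then each $K_{ij}$ is supported in $J+\Z$ for an interval $J$ of length $\frac45$. Three more applications of Lemma \ref{L:attach} give (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{higman}]
Let $G\le\Gamma$, where $\Gamma$ is finitely presented and acts faithfully on $S^1$. The lift of $G$ is a finitely generated subgroup of the lift of $\Gamma$, which is finitely presented by Lemma \ref{L:lift}. So it is recursively presented.

Conversely, let $\wh G$ be a recursively presented lift of a faithful action. Its action on $\R$ is faithful and $N$-bounded for some $N$. Apply Proposition \ref{P:main} to $A=\wh G$. Since the action extends, $\wh G\to\wh\Gamma$ is injective. Hence $G$ embeds into the finitely presented group $\Gamma=\wh\Gamma/\gen z$, and the action of $G$ on $S^1$ extends to $\Gamma$. By Lemma \ref{L:circle}, $\Gamma$ is a circle group.
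\end{proof}

\section{Embeddings into simple groups}\label{S:simple}

The goal of this section is the following.

\begin{thm}\label{T:simple}
Let a finitely generated group $G$ act faithfully on $S^1$. Then $G$ embeds into a finitely generated simple group $S$ that acts faithfully on $S^1$, such that
\begin{enumerate}
\item if $G$ has decidable word problem, so does $S$;
\item if $\wh G$ has decidable word problem, so does $\wh S$.
\end{enumerate}
\end{thm}

The group $S$ acts on a tree with prescribed local actions, in the spirit of \cite{LB,Smi}. To make it perfect, we adapt Thompson's splinter construction \cite{Tho,DS}. We may assume that $G\ne1$.

A circularly ordered set $X$ has a linearly ordered $\Z$-cover $\wh X$, whose deck translation we denote by $z$. Every automorphism of $X$ lifts to an order automorphism of $\wh X$ that commutes with $z$, and this lift is unique up to a power of $z$.

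\subsection{Two circularly ordered sets}

Let $M,A_j,p_j$ be given by Lemma \ref{L:two} for a finite generating set of $G$. Put $X=M/A_1\sqcup M/A_2$, and let $x_j\in X$ be the coset $A_j$. The action of $M$ on $X$ is faithful, because $A_j$ is a proper free factor.

\begin{lem}\label{L:X}
The set $X$ has an $M$-invariant circular order for which the lifts of the elements of $M$ form the group $\wh M$.
\end{lem}

\begin{proof}
Let $M_j$ be the stabilizer of $p_j$. By Kurosh's theorem, it is a free product of $A_j$, of free groups, and of subgroups of conjugates of $G$. The latter act faithfully on $S^1$ with a fixed point. So $M_j$ is left-orderable and has $A_j$ as a free factor. Free factors of left-orderable groups are relatively convex \cite{ADS}, that is, $M_j/A_j$ has an $M_j$-invariant linear order. This gives invariant linear orders on the fibres of the map $M/A_j\to S^1$, $mA_j\mapsto mp_j$. In each fibre of $X\to S^1$ put $M/A_1$ before $M/A_2$, and order $X$ lexicographically over $S^1$.
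\end{proof}

Thompson's group $T$ acts transitively on $\Delta=\Z[\frac12]/\Z$, and its lift $\wh T$ acts transitively on $\Z[\frac12]$. Both groups are finitely generated and perfect \cite{GS}. The restricted wreath product $W=\wh T\wr_\Delta T$ acts faithfully and transitively on $Y=\Delta\times\Z[\frac12]$, and preserves the lexicographic circular order. It is finitely generated and perfect, and it is generated by elements that fix a point of $Y$. Put
\[y_0=(0,0),\qquad Z=\bigl(\Delta\cap[0,\tfrac12)\bigr)\times\N,\]
where $0\in\N$. Let $v\in W$ translate the fibre over $0$ by $1$ and fix the other fibres. Then $vZ=Z\setminus\{y_0\}$.

\subsection{The group $S$}

We define a tree $\mathcal T$ whose vertices have type $0$, $1$ or $2$. The neighbours of a vertex of type $0$ are labelled bijectively by $X$, and those with label in $M/A_j$ have type $j$. The neighbours of a vertex of type $1$ or $2$ have type $0$ and are labelled bijectively by $Y$.

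The root $o$ has type $0$. At a vertex of type $1$ or $2$, the neighbour towards $o$ has label $y_0$. At a vertex of type $0$ other than $o$, it has label $x_j$, where $j$ is the type of that neighbour. Let $o_j$ be the neighbour of $o$ with label $x_j$. By construction, any two branches at $o_j$ are isomorphic as labelled trees.

A type-preserving automorphism $g$ induces at each vertex $\nu$ a permutation $g_\nu$ of the labels, and
\begin{equation}\label{E:chain}
(gh)_\nu=g_{h\nu}h_\nu.
\end{equation}
The automorphism is determined by the $g_\nu$ and the image of one vertex. We use three kinds of automorphisms. In each case, the permutations that we do not mention are trivial.
\begin{itemize}
\item An element $m\in M$ acts by fixing $o$ and inducing $m$ at $o$.
\item For $\omega\in W$, the automorphism $\omega^{(j)}$ fixes $o_j$ and induces $\omega$ at $o_j$.
\item For $a$ in the given basis of $A_j$, the automorphism $u_a$ fixes $o_j$, and induces $a$ at every neighbour of $o_j$ whose label lies in $Z$. This is well defined, since $a$ fixes $x_j$.
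\end{itemize}

\begin{df}
The group $S$ is generated by $W^{(1)}$, $W^{(2)}$ and the elements $u_a$.
\end{df}

\begin{lem}\label{L:S}
The group $S$ is finitely generated and simple, and it contains $G$.
\end{lem}

\begin{proof}
Finite generation is clear. For $a$ in the basis of $A_j$, the commutator $[u_a,v^{(j)}]$ fixes $o$, induces $a$ there, and is trivial at all other vertices. So it equals $a\in M$. Since $M=\gen{A_1,A_2}$, we get $G\le M\le S$.

Some elements of $T$ map $[0,\frac12)$ onto $[0,\frac14)$ and onto $[\frac14,\frac12)$. So $u_a$ is the product of two of its own conjugates, and it dies in the abelianization. As $W$ is perfect, $S$ is perfect.

If $\omega$ fixes $y\in Y$, then $\omega^{(j)}$ is trivial on the branch at $o_j$ with label $y$. Similarly, $u_a$ is trivial on the branches with label outside $Z$. Thus $S$ is generated by elements that fix a half-tree pointwise.

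The subgroups $M$ and $W^{(j)}$ show that $S$ is transitive on the edges of each of the two types. So it preserves no proper subtree. It fixes no end, since $M$ fixes $o$ but none of its neighbours. By \cite[Lemme 4.4]{Tit}, a non-trivial normal subgroup $N$ of $S$ also preserves no proper subtree and fixes no end. For such a group, the pairs of endpoints of axes of hyperbolic elements are dense among all pairs of ends. Hence $N$ can move any half-tree into any other.

Let $g$ and $h$ each fix a half-tree pointwise. Some $N$-conjugate of $h$ is then supported in the half-tree fixed by $g$, and so commutes with $g$. Therefore $S/N$ is abelian, and $N=S$.
\end{proof}

The circular orders of $X$ and $Y$ make $\mathcal T$ a planar tree. They induce an $S$-invariant circular order on its ends, in which the ends of each half-tree form an interval. Let $\Xi$ be the $S$-orbit of an end. It is countable and meets every half-tree, so $S$ acts on it faithfully. The dynamical realization of $\Xi$ is a faithful action of $S$ on $S^1$. Its lift $\wh S$ is the group of lifts of elements of $S$ to $\wh\Xi$.

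\subsection{The word problem}

\begin{lem}\label{L:wp}
If $G$ has decidable word problem, so does $S$.
\end{lem}

\begin{proof}
The word problem of $M=G*A_j$ and membership in $A_j$ are decidable. So $X$ and $\mathcal T$ are computable, and from a word $w$ and a vertex $\nu$ we can compute $w\nu$ and $w_\nu$. The circular order of $X$ is not used for this.

Let $w=s_n\cdots s_1$ be a word in the generators and their inverses, and put $w_i=s_i\cdots s_1$, with $w_0=1$. Let $V$ be the finite set of all vertices $w_i^{-1}o_j$. By \eqref{E:chain}, $w_\nu$ is trivial unless $\nu$ lies in $V$ or is adjacent to $V$. We test whether $w$ fixes $o$. We also test $w_\nu$ on $V$ and on the finitely many vertices that are adjacent to two vertices of $V$.

Now let $\nu$ be adjacent to exactly one $\mu\in V$, and let $y$ be its label at $\mu$. By \eqref{E:chain}, $w_\nu$ is the ordered product of the elements $a^{\pm1}$, for those $i$ such that
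\[s_i=u_a^{\pm1}\text{ with }a\in A_j,\qquad w_{i-1}\mu=o_j,\qquad(w_{i-1})_\mu(y)\in Z.\]
Thus $w_\nu$ depends only on which of finitely many known $W$-translates of $Z$ contain $y$. Each translate has the form $\{(d,q_d+k)\mid d\in J,\ k\in\N\}$. Here $J$ is a half-open dyadic arc, and $q_d=0$ for all but finitely many $d$. So we can list the membership patterns that occur outside a given finite subset of $Y$. This leaves finitely many equations in $M$ to test.
\end{proof}

\begin{lem}\label{L:wplift}
If $\wh G$ has decidable word problem, so does $\wh S$.
\end{lem}

\begin{proof}
By Lemmas \ref{L:lift} and \ref{L:two}, the groups $G$ and $\wh M$ have decidable word problem. Lift $A_j$ to the stabilizer $\wh A_j\le\wh M$ of a point over $x_j$. Then $\wh X=\wh M/\wh A_1\sqcup\wh M/\wh A_2$ is a computable $\wh M$-set. Likewise, $\wh Y$ is a computable set with a computable action of the lift $\wh W$. Fix computable sections $X\to\wh X$ and $Y\to\wh Y$, both denoted by $\sigma$.

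An oriented edge of $\mathcal T$ points to a half-tree, and so determines an interval of $\Xi$. Its preimage in $\wh\Xi$ is a $\Z$-indexed family of intervals, which we call the \emph{lifts} of the edge. Suppose that the edge starts at a vertex of type $0$. We match each of its lifts with the lift of the reverse edge that lies immediately to the right. This matching is $\wh S$-equivariant.

The lifts of the edges that start at $\nu$ form an ordered $\Z$-cover of the set of labels at $\nu$. So they can be identified with $\wh X$ or $\wh Y$, uniquely up to a power of $z$. We choose these identifications inductively from the root, so that on each edge the two lifts singled out by $\sigma$ are matched. Then $\hat g\in\wh S$ has at each vertex $\nu$ a local action $\hat g_\nu$ in $\wh M$ or $\wh W$. It lifts $g_\nu$ and satisfies \eqref{E:chain}.

Let $\nu'$ have label $\ell$ at $\nu$, and let $\nu$ have label $\ell'$ at $\nu'$. Since the matching is equivariant,
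\[\hat g_\nu\,\sigma(\ell)=z^k\sigma(g_\nu\ell)\quad\Longleftrightarrow\quad\hat g_{\nu'}\,\sigma(\ell')=z^k\sigma(g_{\nu'}\ell').\]
Hence $\hat g_{\nu'}$ can be computed from $\hat g_\nu$ and $g_{\nu'}$. For each of the finitely many generators of $\wh S$, fix a word for its local action at $o$. Walking along $\mathcal T$, we can compute its local action at any vertex. By \eqref{E:chain}, we can then compute $\hat w_o\in\wh M$ for any word $\hat w$. Finally, $\hat w$ is trivial if and only if its image in $S$ is trivial and $\hat w_o=1$. Both conditions are decidable.
\end{proof}

Lemmas \ref{L:S}, \ref{L:wp} and \ref{L:wplift} prove Theorem \ref{T:simple}.

\begin{proof}[Proof of Theorem \ref{bht}]
Suppose that $\wh G$ has decidable word problem. By Theorem \ref{T:simple}, $G$ embeds into a finitely generated simple group $S$ with a faithful action whose lift is recursively presented. By Theorem \ref{higman}, $S$ embeds into a finitely presented circle group.

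Conversely, let $G\le S\le\Gamma$, where $S$ is finitely generated and simple and $\Gamma$ is a finitely presented circle group. A recursively presented simple group has decidable word problem \cite[Chapter IV.3]{LS}, so $G$ does as well. The lift of $G$ for a faithful action of $\Gamma$ is recursively presented, as in the proof of Theorem \ref{higman}. Now apply Lemma \ref{L:lift}.
\end{proof}

\section{Obstructions}\label{S:obstructions}

Let $\Gamma$ act faithfully on $S^1$, and let $t\in\Gamma$ satisfy $t^3=1$. Any lift $\hat t$ satisfies $\hat t^3=z^k$ for some $k$. The residue $\rho(t)=k\bmod3$ does not depend on the lift, and is three times the rotation number of $t$. It is invariant under conjugation, it changes sign under inversion, and it vanishes only for $t=1$.

If $\Gamma$ is finitely presented, then so is its lift. Hence there is an algorithm that halts exactly on the words $t$ with $t^3=1$, and returns $\rho(t)$. Both proofs below rest on this observation.

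\subsection{Groups that do not embed}

We encode recursively inseparable sets by relations that involve new generators, as was done for left-orders in \cite{HT,Dar20}.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $E_+,E_-\subset\N$ be disjoint recursively enumerable sets that no recursive set separates. Let $G_0$ have generators $t$, $t_n$ and $y_{n,s}$ for $n,s\in\N$. Its relations are $t^3=t_n^3=1$ and
\[y_{n,s}t_ny_{n,s}^{-1}=t^{\pm1}\quad\text{if $n$ enters $E_\pm$ at step $s$ of the enumeration.}\]
Each $t_n$ occurs in at most one relation of the second kind. So $G_0$ is a free product of copies of $\Z$ and $\Z/3\Z$. It maps onto $\Z/3\Z$ with free kernel, and is therefore a circle group.

The word problem of $G_0$ is decidable. Indeed, given a word, we check which of its letters $y_{n,s}$ occur in a relation, and eliminate the corresponding $t_n$. The remaining letters, together with $t$, generate the free product of their cyclic groups.

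Apply Lemma \ref{L:two} to these generators to get $M=G_0*A_1=G_0*A_2$. Blow up the orbits of $p_1$ and $p_2$ to intervals on which the stabilizers act trivially. Then $A_j$ fixes an arc pointwise, and it lifts to a subgroup of $\wh M$ with support as in Lemma \ref{L:attach}. Let $P_j$ be the lamp extension of $A_j$ given by Lemma \ref{L:fg}. By Lemmas \ref{L:attach} and \ref{L:circle},
\[G=\wh M[P_1][P_2]/\gen z=P_1*_{A_1}M*_{A_2}P_2\]
is a circle group. It is generated by $P_1$ and $P_2$, hence finitely generated, and $t_n$ is given by a word that is computable from $n$. The vertex groups have decidable word problem. In each of them one can decide membership in the edge groups and rewrite members in the free basis. By the normal form theorem, $G$ has decidable word problem. By Theorem \ref{T:simple}, it embeds into a finitely generated simple circle group $S$ with decidable word problem.

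Suppose that $S$ embeds into a finitely presented circle group. Then $\{n\mid\rho(t_n)=\rho(t)\}$ is recursive. It contains $E_+$, and it misses $E_-$ because $\rho(t)\ne-\rho(t)$. This is a contradiction.
\end{proof}

\subsection{There is no universal group}

\begin{proof}[Proof of Theorem \ref{universal}]
For a Turing machine $e$, let $A_e$ be generated by $t$, $y$ and a central element $z$. We impose $t^3=z$ and, if $e$ halts, also $yty^{-1}=t^{-1}$. This presentation is recursive, uniformly in $e$. Apply Proposition \ref{P:main} with $N=1$, and put $\Gamma_e=\wh\Gamma/\gen z$. A finite presentation of $\Gamma_e$ and a word for $t$ are computable from $e$, and $t^3=1$ in $\Gamma_e$.

If $e$ does not halt, then $A_e$ has a $1$-bounded periodic action in which $t$ translates by $\frac13$ and $y$ acts trivially. So $\Gamma_e$ is a circle group by Lemma \ref{L:circle}, and $t\ne1$ in $\Gamma_e$. If $e$ halts, then $t$ is conjugate to $t^{-1}$. So every homomorphism from $\Gamma_e$ to a circle group kills $t$.

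Suppose that a finitely presented circle group $U$ contains every finitely presented circle group. Then $e$ does not halt if and only if some homomorphism $\varphi:\Gamma_e\to U$ satisfies $\rho(\varphi(t))\ne0$. The homomorphisms between two finitely presented groups can be enumerated, and $\rho(\varphi(t))$ can be computed. So the set of machines that do not halt is recursively enumerable, a contradiction.
\end{proof}

\end{document}
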